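# Polynomial formulas of optimal degree for partial difference equations over compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin proved that solutions of partial difference equations and zero-sum problems over a compact abelian group are step polynomials modulo degenerate solutions. His theorems do not bound the degree, the number of cells or the number of characters, and are vacuous for finite groups. We show that for an equation of order $k$, a single polynomial of degree at most $k-1$ in fractional parts of characters suffices. If the dual group has $r$ generators, one prescribed list of at most $r(2^k-1)$ characters serves for all solutions. If cells are allowed, the degree drops to $\lfloor k/2\rfloor$. For zero-sum $k$-tuples the degrees are $k-2$ and $\lfloor (k-1)/2\rfloor$. We prove corresponding lower bounds and answer two questions of Austin.

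## 1. Introduction

Let $Z$ be a compact metrizable abelian group and let $U_1,\dots,U_k$ be closed subgroups with sum $Z$. For $a\subseteq[k]$ put $U_a=\sum_{i\in a}U_i$. Throughout, "Lie group" means a second-countable abelian Lie group, so finite abelian groups are included. Let $A$ be a Lie group, the main case being $\mathbb T=\mathbb R/\mathbb Z$. Functions are measurable and taken modulo null sets, and $d_uf(z)=f(z+u)-f(z)$.

We treat two problems together.

* **(D) Partial difference equations.** $M_a$ is the group of $f:Z\to A$ with $\big(\prod_{i\in a}d_{u_i}\big)f=0$ for all $u_i\in U_i$. Put $\ell=1$.
* **(Z) Zero-sum problems.** $M_a$ is the group of tuples $(f_1,\dots,f_k)$ such that $f_i$ is $U_i$-invariant, $f_i=0$ for $i\notin a$, and $\sum f_i=0$. Put $\ell=2$.

Assume $k\ge\ell$. Elements of $M_{[k]}$ are *solutions*, and elements of $\sum_iM_{[k]\setminus i}$ are *degenerate*. Two solutions are *equivalent* if their difference is degenerate. Austin also allows $Z$ to act on $A$, but the substitution $f(z)\mapsto(-z)\cdot f(z)$ turns the resulting diagonal action into plain translation.

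### Previous results

A *step polynomial* is a function of the fractional parts of finitely many affine characters that is polynomial on each cell of a finite partition into polytopes. Building on [A1], Austin [A2, Theorems A and B] proved that, for compact-by-discrete $A$, every solution is equivalent to a step polynomial. He also proved that a degenerate step-polynomial solution splits into step-polynomial solutions of the simpler problems.

His Theorem C bounds the complexity of a representative, ineffectively, provided the solution is already close to a step polynomial of bounded complexity. This notion of complexity includes the size of the coefficients.

I know of no later improvement of these theorems. Problem (D) is the extremal case of the inverse problem for directional Gowers norms. Work on that harder problem, such as [Mi], concerns special configurations of subgroups.

### New results

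For a finite family $S$ of characters $Z\to\mathbb T$, put
$$V_S=\{x\in\mathbb R^S:\ x\bmod 1=(\chi(z))_{\chi\in S}\text{ for some }z\in Z\}.$$
A continuous $g:V_S\to A$ is a *polynomial of degree $\le n$* if all its $(n+1)$-fold differences vanish. It has *local degree $\le m$* if all its $(m+1)$-fold differences along the identity component of $V_S$ vanish. We call
$$z\mapsto g\big((\{\chi(z)\})_{\chi\in S}\big)$$
an *$S$-polynomial* with these degree bounds.

For $A=\mathbb T$, an $S$-polynomial is simply $P((\{\chi(z)\})_\chi)\bmod1$ for one real polynomial $P$ of degree $\le n$. The cube $[0,1)^S$ meets finitely many components of $V_S$, each in a polytope. So an $S$-polynomial is also a step polynomial whose pieces have degree $\le m$.

Let $S_a$ consist of the members of $S$ that vanish on $U_a$. Call a family $S$ of nonzero characters *adapted* if $S_a$ generates $U_a^\perp$ for every $a\subseteq[k]$. If $\widehat Z$ has $r$ generators, then so does each subgroup of it. Hence there is an adapted family with $|S|\le r(2^k-1)$.

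**Theorem 1.** *Let $Z$ be a compact Lie group and $S$ any finite adapted family.*

* *In (D), every solution is equivalent to an $S$-polynomial of degree $\le k-1$ and local degree $\le\lfloor k/2\rfloor$.*
* *In (Z), every solution is equivalent to a tuple whose $i$th entry is an $S_{\{i\}}$-polynomial of degree $\le k-2$ and local degree $\le\lfloor (k-1)/2\rfloor$.*

*For arbitrary compact metrizable $Z$, the same holds with a finite family $S$ depending on the solution.*

Parts (a) and (b) of the next theorem show that the degree bound is optimal for every $k$, and that the local degree bound is optimal when $k-\ell$ is odd. Part (c) shows that the number of characters must grow linearly with the rank. It gives a negative answer to the last question of [A2, §9.3], which asks for generators of complexity independent of the group.

**Theorem 2.** *Let $A=\mathbb T$.*

*(a) If $k=2m+\ell-1$ with $m\ge1$, there is a solution on a torus such that no equivalent solution is given by polynomials of degree $<m$ on any nonempty open set.*

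*(b) If $k>\ell$ and $D\ge1$, then for all large primes $p$ there is a solution on $\mathbb F_p^{\ell}$ that is not equivalent to any step polynomial with at most $D$ characters, at most $D$ cells, and pieces of degree $<k-\ell$.*

*(c) For each $r\ge2$ there is a zero-sum problem with $k=4$ on $\mathbb F_3^{2r}$ whose solution group is not generated by the degenerate solutions together with the solutions whose entries each depend on fewer than $r$ characters.*

We also obtain a formula for the whole solution.

**Corollary 3.** *Let $Z$ be a compact Lie group, $S$ a finite adapted family, and $A=\mathbb T$. Every solution is a sum $\sum_{|a|\ge\ell}f_a$ with $f_a\in M_a$, where each entry of $f_a$ has the form*
$$\sum_{|\alpha|\le|a|-\ell}c_\alpha(z)\prod_{\chi\in S}\{\chi(z)\}^{\alpha_\chi}\pmod 1$$
*with measurable, real, $U_a$-invariant coefficients $c_\alpha$.*

The second question of [A2, §9.3] asks for a version of Theorem C that ignores the size of coefficients. The following is such a version, with explicit bounds on the representative and no regularity assumption on the approximant. Here $d_0$ is the usual metric of convergence in probability.

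**Corollary 4.** *For each $k\ge2$ there is $\varepsilon>0$ with the following property. If a $\mathbb T$-valued solution of (D) is within $d_0$-distance $\varepsilon$ of a measurable function of $r$ characters, then it is equivalent to an $S$-polynomial of degree $\le k-1$ and local degree $\le\lfloor k/2\rfloor$, with $|S|\le r(2^k-1)$.*

### Method and dependencies

We lift the problem to the torsion-free group $V_S$ and prove a regularity theorem there. That theorem is modelled on the Castelnuovo–Mumford regularity bounds of Conca–Herzog [CH] and Derksen–Sidman [DS]. The structure complex and the use of measurable cohomology come from [A1]. The local degree is controlled by the eigenvalues of a dilation acting on cohomology.

For Lie groups, the proof of Theorem 1 uses no result of [A1, A2]. For other groups, it uses [A2] only to pass to a Lie quotient. Corollary 4 uses the stability theorems of [A1]. We do not reprove Austin's splitting statement for arbitrary degenerate step polynomials.

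## 2. Polynomials and measurable cohomology

Write $\mathcal F(X,E)$ for the Polish group of measurable maps from a Lie group $X$ to a Polish abelian group $E$. We use these standard facts [Mo, K].

* $\mathcal F(Y\times X,E)=\mathcal F(Y,\mathcal F(X,E))$.
* A continuous surjective homomorphism of Polish groups is open and has a Borel section. A continuous injective one is a Borel isomorphism onto its image.
* An analytic subgroup of countable index in a Polish group is open.

Call a group *flat* if it is isomorphic to some $\mathbb R^d\times\mathbb Z^{r-d}$. Closed subgroups of Euclidean spaces are flat. A continuous surjective homomorphism from a Lie group onto a flat group splits, since one can lift one-parameter subgroups and generators.

Let $X=\mathbb R^d\times\mathbb Z^{r-d}$ and let $E$ be a Lie group. For a multi-index $\alpha$ put
$$\beta_\alpha(x)=\prod_{j\le d}\frac{x_j^{\alpha_j}}{\alpha_j!}\prod_{j>d}\binom{x_j}{\alpha_j},\qquad
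E_\alpha=\begin{cases}E&\text{if }\alpha_1=\dots=\alpha_d=0,\\ \operatorname{Lie}E&\text{otherwise.}\end{cases}$$
The polynomials $X\to E$ of degree $\le n$ are exactly the maps
$$\sum_{|\alpha|\le n}\beta_\alpha(x)e_\alpha,\qquad e_\alpha\in E_\alpha, \tag{1}$$
where terms in $\operatorname{Lie}E$ are exponentiated. The coefficients are unique. This follows from Newton interpolation in the discrete variables and, after lifting to $\operatorname{Lie}E$, Fréchet's characterization of polynomials in the real variables.

Thus these polynomials form a Lie group. They also lift, with the same degree bound, through continuous surjections of Lie groups. We write a subscript $\le n$ for the polynomials of degree $\le n$ in any group of functions. Degree $\le-1$ means zero.

Let $B^p(E)=\mathcal F(X^p,E)$ be the usual bar complex for the trivial action, with cohomology $H^p(X,E)$. We quote the following for Lie groups $X$.

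* **(H1)** For discrete $E$, $H^p(X,E)$ is naturally the cohomology of the classifying space of $X$ with coefficients in $E$ ([W, Theorem 4], [AM, Theorem E]).
* **(H2)** $H^p(X,\mathbb R)$ agrees with continuous cohomology [AM, Theorem A]. In particular, it vanishes for compact $X$ and $p>0$. For $X=\mathbb R^d\times\mathbb Z^{r-d}$ it is $\Lambda^p(\mathbb R^r)^*$, by van Est's theorem [G].

**Lemma 5.** *Let $X$ be flat and $m\ge0$. Let $G$ be a bounded complex of Lie groups that is exact in degrees $<c$. Then the total complex of $B(G)/B_{\le m}(G)$ is exact in degrees $\le m+c$.*

*Proof.* First consider a single Lie group $E$. By (1), polynomial $p$-cochains are sums of terms $\beta_{\alpha^1}(x_1)\cdots\beta_{\alpha^p}(x_p)e$ with $e\in E_\alpha$, where $\alpha=\sum_j\alpha^j$. Since
$$\beta_\alpha(x+y)=\sum_{\alpha'+\alpha''=\alpha}\beta_{\alpha'}(x)\beta_{\alpha''}(y),$$
the differential preserves $\alpha$.

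The $\alpha$-part is $\operatorname{Hom}(-,E_\alpha)$ applied to the multidegree-$\alpha$ part of the bar complex of the augmented ring $\mathbb Z[t_1,\dots,t_r]$. By the Koszul resolution, it is acyclic unless $\alpha$ is the indicator of a set $\{i_1<\dots<i_p\}$. In that case its cohomology is $E_\alpha$ in degree $p$, represented by the cocycles
$$x_{1,i_1}\cdots x_{p,i_p}\,e. \tag{2}$$
Let $L^p(E)$ be the direct sum of these $E_\alpha$ over the $p$-element sets. Then $H^p(B_{\le m}(E))$ is $L^p(E)$ for $p\le m$ and zero for $p>m$.

The cocycles (2) also give an isomorphism $L^p(E)\to H^p(X,E)$:

* For discrete $E$, (H1) reduces this to the usual cohomology of $\mathbb Z^{r-d}$.
* For $E=\mathbb R$, the map is injective because antisymmetrization kills coboundaries. It is bijective by (H2).
* For $E=\mathbb T$, apply the five lemma to $\mathbb Z\to\mathbb R\to\mathbb T$.

Every Lie group is a finite product of groups of these three types.

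Hence $H^p(B(E)/B_{\le m}(E))$ vanishes for $p\le m$ and is naturally $L^p(E)$ for $p>m$. The functor $\operatorname{Lie}$ preserves exactness, by the open mapping theorem, so $L^p$ does too. The spectral sequence of the double complex therefore has nonzero $E_2$-terms only in bar degree $\ge m+1$ and $G$-degree $\ge c$. ∎

## 3. Systems of difference equations

Let $V$ be a Lie group with closed subgroups $W_1,\dots,W_k$, such that every sum $W_a$ is closed and $W_{[k]}=V$.

A *system of level $\ell\ge1$* consists of an integer $h\geq 1$ and sets $\mathcal E_a\subseteq\mathbb Z[W_a]^h$ of linear equations in $h$ unknowns. In every $W_a$-module, the corresponding solution groups must satisfy:

* **(S1)** $\mathcal M_a=0$ if $|a|<\ell$.
* **(S2)** $\mathcal M_{a\setminus i}\subseteq\mathcal M_a$ and $d_w\mathcal M_a\subseteq\mathcal M_{a\setminus i}$ for $i\in a$ and $w\in W_i$.

Both (D) and (Z) are systems. Restricting to the subsets of $a$ gives a system on $W_a$.

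If $W_a$ acts by translations on $X$, write $\mathcal M_a(X)$ for the solutions in $\mathcal F(X,A)^h$. This closed subgroup is cut out by countably many of the equations, since $\mathcal F(X,A)^h$ is second countable. Consequently, if $W_a$ acts trivially on $Y$,
$$\mathcal M_a(Y\times X)=\mathcal F(Y,\mathcal M_a(X)). \tag{3}$$

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on $\epsilon_1,\dots,\epsilon_k$, with basis $(\epsilon_a)$. The *structure complex* is
$$C^s=\bigoplus_{|a|=s}\mathcal M_a(V)\epsilon_a,\qquad \partial=(\epsilon_1+\dots+\epsilon_k)\wedge.$$
Thus $H^k(C)$ is the group of solutions modulo degenerate solutions.

Contraction $\iota_i$ with $\epsilon_i$ satisfies $\partial\iota_i+\iota_i\partial=1$. For $w\in W_i$, the operator $\iota_id_w$ preserves $C$ by (S2), and is a null-homotopy of $d_w$. So $V$ acts trivially on $H^s(C)$.

Next put $K_a^p(V)=\mathcal M_a(V^{p+1})$, for the diagonal action, with differential
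$$\delta\phi(y_0,\dots,y_{p+1})=\sum_j(-1)^j\phi(y_0,\dots,\widehat{y_j},\dots,y_{p+1}).$$
Write $\phi(y)=c(y_1-y_0,\dots,y_p-y_{p-1})(y_0)$. By (3), this identifies $K_a(V)$ with the bar complex of the $V$-module $\mathcal M_a(V)$.

Let $T$ be the total complex of
$$T^{p,s}=\bigoplus_{|a|=s}K^p_a(V)\epsilon_a=\mathcal F(V^p,C^s),$$
with differential $\delta+(-1)^p\partial$. Its part with $s=k$ is a subcomplex. Write $T'$ for the quotient. There are exact sequences
$$H^{t-1}(T')\to H^{t-k}(K_{[k]})\to H^t(T)\to H^t(T'). \tag{4}$$
The complex $T'$ has a finite filtration whose quotients are the $K_a(V)$ with $a\ne[k]$, shifted up by $|a|$.

The next lemma is Shapiro's lemma with control of degrees.

**Lemma 6.** *The complexes $K_a(V)$ and $K_a(W_a)$ have isomorphic cohomology. If $V$ is flat and $W_a$ is a direct summand, so do their quotients by the subcomplexes of polynomials of degree $\le n$.*

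*Proof.* Write $W=W_a$. Consider the double complex $D^{p,q}=\mathcal M_a(V^{p+1}\times W^{q+1})$, with the differential $\delta$ in each block of variables. Augment it by $K_a(W)$ at $p=-1$ and by $K_a(V)$ at $q=-1$.

If $\phi(y;w)$ is a cocycle in $y$, then for almost every $v\in V$ it is the coboundary of
$$\phi(w_0+v,y_0,\dots,y_{p-1};w).$$
The substitution is $W$-equivariant. So by (3), this primitive satisfies the equations for almost every $v$.

Choose a Borel $W$-equivariant map $\rho:V\to W$. If $\phi$ is a cocycle in $w$, use in the same way
$$\phi(y;\rho(y_0)+v,w_0,\dots,w_{q-1})$$
for almost every $v\in W$.

Thus the augmented rows and columns are exact. Both inclusions $K_a(V)\to\operatorname{Tot}D\leftarrow K_a(W)$ are therefore quasi-isomorphisms.

In the flat case take $\rho$ to be a continuous projection homomorphism. Both substitutions are then affine, so the same argument applies to the polynomial subcomplexes. The five lemma gives the result for the quotients. ∎

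**Lemma 7.** *Let $\sigma_i:V\to W_i$ be continuous homomorphisms with $\sum_i\sigma_i=N\cdot\mathrm{id}$, where $N\ge1$. There is a chain map $\Phi:C\to T$ whose composition with the projection $T\to T^{0,\bullet}=C$ is $f\mapsto f(N\,\cdot)$. If $V$ is flat, $\Phi$ does not increase polynomial degree.*

*Proof.* For $b=\{i_1<\dots<i_p\}$, put $i_0=0$ and $i_{p+1}=k+1$. Given $y_0,\dots,y_p$, define $\gamma_i\in\mathbb Z[V]$ by
$$\gamma_{i_j}=[y_j]-[y_{j-1}]\quad(1\le j\le p),\qquad \gamma_i=[y_j]\quad(i_j<i<i_{j+1}).$$
Let $\Phi_bf(y_0,\dots,y_p)$ be the value on $\gamma_1\otimes\dots\otimes\gamma_k$ of the linear extension of
$$[z_1]\otimes\dots\otimes[z_k]\mapsto f(\sigma_1z_1+\dots+\sigma_kz_k).$$
This is a signed sum of pullbacks of $f$ by homomorphisms $V^{p+1}\to V$. Each is open, since it is multiplication by $N$ on the diagonal. So $\Phi_b$ is well defined modulo null sets and does not increase degree.

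The function $x\mapsto\Phi_bf(y_0+x,\dots,y_p+x)$ is a translate of $d_{w_1}\cdots d_{w_p}f$ evaluated at $Nx$, where $w_j=\sigma_{i_j}(y_j-y_{j-1})\in W_{i_j}$. We use this lemma only with $N=1$, or with the systems (D) and (Z), and we include that restriction in its hypotheses. In these cases composition with multiplication by $N$ preserves solutions. Hence $\Phi_b$ maps $\mathcal M_a(V)$ into $K^p_{a\setminus b}(V)$.

We have
$$\delta\Phi_b=\sum_{i\notin b}(-1)^{|\{j\in b:\,j<i\}|}\Phi_{b\cup i}. \tag{5}$$
Indeed, this is a formal identity in $\mathbb Z[V]^{\otimes k}$, so it can be tested against products $F_1\otimes\dots\otimes F_k$ of functions $V\to\mathbb Z$. For such a product, $\Phi_b$ is the ordered cup product whose $i$th factor is $\delta F_i$ for $i\in b$ and $F_i$ otherwise. Then (5) is the Leibniz rule.

Put $\iota_b=\iota_{i_p}\cdots\iota_{i_1}$. Then
$$(-1)^p\partial\iota_b=\iota_b\partial-\sum_{j=1}^p(-1)^{j-1}\iota_{b\setminus i_j}.$$
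Together with (5), this shows that $\Phi=\sum_b\Phi_b\iota_b$ is a chain map. Finally, $\Phi_\emptyset f=f(N\,\cdot)$. ∎

## 4. Regularity on flat groups

**Theorem 8.** *Consider a system of level $\ell$ in which $V$ and all the quotients $V/W_a$ are flat. For every $n\ge0$:*

1. *$H^s(C/C_{\le n})=0$ for $s\le n+\ell$.*
2. *$H^p\big(K_{[k]}/(K_{[k]})_{\le n}\big)=0$ for $p+k\le n+\ell$.*

*In particular, $H^s(C_{\le n})\to H^s(C)$ is bijective for $s\le n+\ell$.*

*Proof.* We induct on $k$, treating all $n$ together. For $k<\ell$ everything is zero. A bar denotes the quotient by the polynomials of degree $\le n$. The sequence (4) also holds for these quotients.

*Step 1: proper subsets.* Every $W_a$ is a flat direct summand of $V$. The restricted system on $W_a$ satisfies the hypotheses of the theorem. By induction and Lemma 6, for $a\ne[k]$ we have $H^p(\overline K_a(V))=0$ whenever $p+|a|\le n+\ell$. Therefore
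$$H^t(\overline{T'})=0\qquad(t\le n+\ell). \tag{6}$$

*Step 2: proof of assertion 1.* Suppose that $f(y_1)-f(y_0)$ is a polynomial of degree $\le n$. Fixing a typical $y_0$ shows that $f$ is one too. So $H^0(\overline K_{[k]})=0$.

By (4) and (6), $H^t(\overline T)=0$ for $t\le\min(k,n+\ell)$. The sum map $\prod_iW_i\to V$ splits, so Lemma 7 with $N=1$ makes $\overline C$ a retract of $\overline T$. Since $C$ vanishes above degree $k$, assertion 1 follows for every $n$.

*Step 3: vanishing in the whole range.* We claim that
$$H^t(\overline T)=0\qquad(t\le n+\ell). \tag{7}$$
For $-1\le j\le n$, let $T^{(j)}\subseteq T$ be the subcomplex with terms $\mathcal F(V^p,C^s_{\le j})$. Note that $T_{\le n}\subseteq T^{(n)}$.

For $s\le n+\ell$, assertion 1 says that the continuous homomorphism
$$C^{s-1}\times C^s_{\le n}\longrightarrow\{(c,c')\in C^s\times C^{s+1}_{\le n}:\partial c=c'\},\qquad(b,g)\mapsto(\partial b+g,\partial g),$$
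is onto. A Borel section shows that each row of $T/T^{(n)}$ is exact in these degrees. Hence $T/T^{(n)}$ is exact in total degrees $\le n+\ell$.

It remains to treat $T^{(n)}/T_{\le n}$, which we filter by the images of the $T^{(j)}$. For $0\le j\le n$, put $G_j=C_{\le j}/C_{\le j-1}$. This is a complex of Lie groups with trivial $V$-action, and it is exact in degrees $<j+\ell$. For $j=0$ this is (S1). For $j\ge1$ it follows from assertion 1 and the sequence
$$0\to G_j\to C/C_{\le j-1}\to C/C_{\le j}\to0.$$

We have $T^{(j)}/T^{(j-1)}=B(G_j)$, and the image of $T^{(j)}\cap T_{\le n}$ in this quotient is exactly $B_{\le n-j}(G_j)$. To see one inclusion, suppose that $c(u)(x)$ has total degree $\le n$. Its $(n-j+1)$-fold differences in $u$ have degree $\le j-1$ in $x$, so they vanish in $G_j$. Conversely, a polynomial $V^p\to G_j^s$ of degree $\le n-j$ lifts to a polynomial $V^p\to C^s_{\le j}$ of degree $\le n-j$, which has total degree $\le n$.

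The successive quotients of the filtration are therefore $B(G_j)/B_{\le n-j}(G_j)$. By Lemma 5, each is exact in degrees at most $(n-j)+(j+\ell)=n+\ell$. This proves (7).

Assertion 2 now follows from (4), (6) and (7). ∎

## 5. The degree bound on compact Lie groups

Let $Z$ be a compact Lie group and $S$ a finite adapted family. Then $S$ embeds $Z$ in $\mathbb T^S$. Put $V=V_S$, and let $\pi:V\to Z$ be the quotient map, with kernel $\mathbb Z^S$. Let $\tau(z)=(\{\chi(z)\})_\chi$ be its standard section. Let $e_\chi$ be the standard basis vectors, and put
$$b(\chi)=\{i:\chi|_{U_i}\ne0\},\qquad W_a=\{x\in V:x_\chi=0\text{ for all }\chi\in S_a\}.$$
Each $b(\chi)$ is nonempty, and $e_\chi\in W_i$ exactly when $i\in b(\chi)$.

Adaptedness gives $\pi(W_a)=U_a$. Also, $W_a\cap\mathbb Z^S$ is generated by those $e_\chi$ for which $b(\chi)$ meets $a$. These two facts imply $W_a=\sum_{i\in a}W_i$. Moreover $V/W_a\cong V_{S_a}$ is flat. So Theorem 8 applies to any system on these groups.

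The obvious lift of (D) to $V$ is unsuitable, because its solutions need not pull back under $\tau$ to solutions on $Z$. We therefore add equations. Put
$$\Gamma_{\{i\}}=W_i,\qquad\Gamma_b=\langle e_\chi:b\subseteq b(\chi)\rangle\subseteq\mathbb Z^S\quad(|b|\ge2).$$
Then $\Gamma_b\subseteq\Gamma_{b'}$ whenever $\emptyset\ne b'\subseteq b$. In case (D), define $\mathcal M_a$ by the equations
$$d_{v_1}\cdots d_{v_t}g=0\quad\text{for all partitions }a=b_1\sqcup\dots\sqcup b_t\text{ and all }v_j\in\Gamma_{b_j}.$$
For $a=\emptyset$ this says $g=0$.

The same equations then hold whenever the nonempty sets $b_j$ merely cover $a$, since a cover can be shrunk to a partition. This gives (S2), and also
$$d_{me_\chi}\mathcal M_a\subseteq\mathcal M_{a\setminus b(\chi)}\qquad(m\in\mathbb Z). \tag{8}$$

In case (Z), let $\mathcal M_a$ be the ordinary zero-sum system for the $W_i$. It also satisfies (8), since $d_{me_\chi}$ kills the entries indexed by $b(\chi)$.

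**Lemma 9.** *We have $\pi^*M_a\subseteq\mathcal M_a(V)$, $\tau^*\mathcal M_a(V)\subseteq M_a$, and $\tau^*\pi^*=\mathrm{id}$. Moreover, $\pi^*$ and $\tau^*$ induce inverse isomorphisms between the two groups of solutions modulo degenerate solutions.*

*Proof.* The $\mathbb Z^S$-periodic elements of $\mathcal M_a(V)$ are exactly the pullbacks of elements of $M_a$. Indeed, each added equation in case (D) contains a difference along $\mathbb Z^S$.

Put $\rho_\chi g(x)=g(x-\lfloor x_\chi\rfloor e_\chi)$. Then
$$\rho_\chi g-g=\sum_{m\in\mathbb Z}1_{\{\lfloor x_\chi\rfloor=m\}}\,d_{-me_\chi}g.$$
The coordinate $x_\chi$ is invariant under $W_{a\setminus b(\chi)}$. So by (8), the right side lies in $\mathcal M_{a\setminus b(\chi)}(V)$ whenever $g\in\mathcal M_a(V)$.

Thus $\rho_\chi$ preserves every $\mathcal M_a(V)$, and changes a solution only by a degenerate solution. The composition of all the $\rho_\chi$ is $\pi^*\tau^*$. This proves the lemma. ∎

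By Theorem 8 and Lemma 9,
$$M_{[k]}\Big/\sum_iM_{[k]\setminus i}\ \cong\ \mathcal M_{[k]}(V)_{\le k-\ell}\Big/\sum_i\mathcal M_{[k]\setminus i}(V)_{\le k-\ell}, \tag{9}$$
where the map from right to left is $\tau^*$. In case (Z), the $i$th entry of a polynomial solution descends to $V/W_i=V_{S_{\{i\}}}$, with the same degree and local degree. This proves the degree bounds of Theorem 1 for Lie groups.

## 6. The local degree

Keep the setting of §5. In Lemmas 10 and 11, the complexes $C,K_a,T,T'$ are those of the original problem on $Z$.

**Lemma 10.** *For $A=\mathbb R$ and $s>\ell$, every bounded cycle in $C^s$ is a boundary. For $A=\mathbb T$, the group $H^\ell(C)\cong\mathbb T$ consists of constants, and for $s>\ell$ the boundaries are open in the cycles.*

*Proof.* For any $A$, the subcomplex of constants has cohomology $A$ in degree $\ell$ and zero elsewhere. In (D), this subcomplex is $A\otimes\Lambda^{\ge1}$, and $A\otimes\Lambda$ is acyclic. In (Z), it is the kernel of the surjective sum map
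$$\bigoplus_iA\otimes(\epsilon_i\wedge\Lambda)\to A\otimes\Lambda^{\ge1},$$
whose domain is acyclic because $k\ge2$.

Since $C^{\ell-1}=0$ and $Z$ acts trivially on cohomology, all cycles of degree $\ell$ are constant. This gives the assertion about $H^\ell$.

Let $E_i$ denote averaging over $U_i$. On bounded real functions, $1-E_i$ maps $M_a$ into $M_{a\setminus i}$. For a bounded cycle $f$ we have $(1-E_i)f=\partial\iota_i(1-E_i)f$. Hence $f$ is cohomologous to the constant cycle $E_1\cdots E_kf$, which is a boundary if $s>\ell$.

Finally let $A=\mathbb T$ and $s>\ell$. Let $Y$ be the Lie group of polynomial $s$-cycles on $V$ of degree $\le s$. By Theorem 8 and Lemma 9, $\tau^*$ maps $Y$ onto $H^s(C)$. The identity component of $Y$ consists of reductions modulo 1 of real polynomial cycles. Their pullbacks by $\tau$ are bounded real cycles, hence boundaries. So $H^s(C)$ is countable, and the analytic subgroup of boundaries is open. ∎

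From now on take $A=\mathbb T$. Choose $N\ge2$ such that for every $a$:

* $NU_a$ lies in the identity component of $U_a$;
* there are continuous homomorphisms $U_a\to U_i$, for $i\in a$, whose sum is multiplication by $N$.

Any sufficiently divisible $N$ works, because a surjection of tori splits up to isogeny.

Let $\psi$ be pullback by multiplication by $N$ in all variables. It acts on all our complexes, on $Z$ and on $V$, and commutes with the maps in Lemma 6. Say that a group with an action of $\psi$ has *weight $\le w$* if it is annihilated by a finite product of factors of the forms $\psi$ and $\psi-N^j$, with integers $0\le j\le w$. This property passes to subquotients and extensions. Put
$$\omega(t)=\frac{t-\ell+1}{2}.$$

**Lemma 11.** *The group $H^s(C)$ has weight $\le\omega(s)$, and $H^p(K_{[k]})$ has weight $\le\omega(p+k)$.*

*Proof.* Induct on $k$, the groups being zero for $k<\ell$. By Lemma 6 and induction, $H^t(T')$ has weight $\le\omega(t)$ for all $t$.

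The group $H^0(K_{[k]})$ consists of constants, so it has weight $\le0$. By (4), $H^t(T)$ has weight $\le\omega(t)$ for $t\le k$. By Lemma 7, the image of the equivariant map $H^s(T)\to H^s(C)$ contains $\psi H^s(C)$. This proves the first assertion.

By Lemma 10, the differentials of $C$ have closed images. Using Borel sections, we obtain a $\psi$-equivariant spectral sequence
$$E_2^{p,s}=H^p(Z,H^s(C))\ \Longrightarrow\ H^{p+s}(T).$$
On this page $\psi=\mu\theta=\theta\mu$. Here $\theta$ is the action of $\psi$ on the coefficients, and $\mu$ is induced by multiplication by $N$ on $Z$.

Let $E$ be a discrete coefficient group. By (H1), the torus $Z^0$ has no odd-degree cohomology with coefficients in $E$, and multiplication by $N$ acts on $H^{2j}(Z^0,E)$ as $N^j$. Multiplication by $N$ on $Z$ factors through $Z^0$. Thus, on $H^p(Z,E)$,
$$\mu=0\quad(p\text{ odd}),\qquad \mu^2=N^{p/2}\mu\quad(p\text{ even}).$$
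For $s>\ell$ the coefficients are discrete. It follows that $E_2^{p,s}$ has weight at most $\omega(s)+p/2=\omega(p+s)$.

For $s=\ell$ the coefficients are $\mathbb T$ and $\theta=1$. By (H2), $H^p(Z,\mathbb T)\cong H^{p+1}(Z,\mathbb Z)$ for $p\ge1$. So the weight is at most $(p+1)/2=\omega(p+\ell)$, and this also holds for $p=0$.

Hence $H^t(T)$ has weight $\le\omega(t)$ for every $t$. The second assertion follows from (4). ∎

Put $m=\lfloor\omega(k)\rfloor$. A real polynomial on $V$ has local degree $\le m$ if and only if its reduction modulo 1 does. Indeed, its $(m+1)$-fold differences along the identity component are continuous in the increments and vanish when the increments are zero. If they are integer-valued, they therefore vanish identically.

**Lemma 12.** *For every $\mathbb T$-valued polynomial $g\in\mathcal M_{[k]}(V)$, there is a real polynomial solution $R$ of the same equations such that $g-R\bmod1$ has local degree $\le m$.*

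*Proof.* Induct on $k$. We first prove the assertion for polynomials $g\in\mathcal M_a(V)$ with $a\ne[k]$. We may assume $|a|\ge\ell$.

The system on $W_a$ is exactly the one that §5 associates with $U_a$ and the adapted family $(\chi|_{U_a})_{\chi\notin S_a}$. So the inductive hypothesis applies on $W_a$. Write $V=W_a\times V'$, and regard $g$ as a polynomial from $V'$ to the Lie group $E=\mathcal M_a(W_a)_{\le n}$, for large $n$. Expand it as in (1).

Terms with coefficients in $\operatorname{Lie}E$ are reductions of real polynomial solutions. In every other term, $\beta_\alpha$ is locally constant and integer-valued, so it suffices to apply the inductive hypothesis to the coefficient $e_\alpha$. This proves the assertion for $\mathcal M_a(V)$.

Now let $g\in\mathcal M_{[k]}(V)$ have degree $\le n$. The operator $\psi-N^j$ maps polynomials of degree $\le j$ to polynomials of degree $\le j-1$. Thus $Q_1(\psi)g$ has degree $\le m$, where
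$$Q_1(X)=\prod_{m<j\le n}(X-N^j).$$
By Lemmas 9 and 11, and since $\pi^*$ commutes with $\psi$, the solution $Q_2(\psi)g$ is degenerate for some monic $Q_2\in\mathbb Z[X]$ with roots among $0,1,N,\dots,N^m$.

The polynomials $Q_1,Q_2$ are coprime over $\mathbb Q$. So the ideal they generate in $\mathbb Z[X]$ contains an integer $L\ge1$. It follows that $Lg=g_0+g'$, where $g_0$ has degree $\le m$ and $g'$ is a degenerate polynomial solution.

By the injectivity in Theorem 8, $g'=\sum_ig_i$ with *polynomial* $g_i\in\mathcal M_{[k]\setminus i}(V)$. Choose real solutions $R_i$ for the $g_i$ by the first part, and put $R=L^{-1}\sum_iR_i$. If $P$ is a real polynomial lift of $g$, then $L(P-R)$ has local degree $\le m$. Hence so does $P-R$. ∎

## 7. Proofs of Theorem 1 and the corollaries

**Proof of Theorem 1.** First let $Z$ be a Lie group. If $k=\ell$, the representatives in (9) are constant. So assume $k>\ell$. Decomposing $A$ as a product, it suffices to treat three cases.

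If $A$ is discrete, every polynomial has local degree zero. If $A=\mathbb R$, the representative in (9) is bounded on $Z$, hence degenerate by Lemma 10.

If $A=\mathbb T$, take a representative $\tau^*g$ from (9), and a real lift $P$ of $g$ of degree $\le k-\ell$. Take $R$ from Lemma 12. The real polynomial solutions form a $\psi$-invariant vector space, and so do the real polynomials of local degree $\le m$. Both spaces are therefore closed under taking homogeneous components. We may thus discard the components of $R$ of degree $>k-\ell$.

Now $P-R$ has degree $\le k-\ell$ and local degree $\le m$. The bounded real solution $\tau^*R$ is degenerate by Lemma 10. So $\tau^*(P-R)\bmod1$ is the required representative.

For general $Z$, we use that every solution is equivalent to one that factors through a Lie quotient. For $A=\mathbb T$ or $A$ discrete, this follows from [A2, Theorems A and B], since a step polynomial depends on finitely many characters. For $A=\mathbb R$, all solutions are degenerate when $k>\ell$ [A1, Corollaries A″ and B″], and constant when $k=\ell$. Apply the Lie case to the quotient and the images of the $U_i$, and pull back. ∎

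**Proof of Corollary 3.** Fix $a$ with $|a|\ge\ell$, and write $V=W_a\times V'$. By Theorem 8, the sum map
$$\mathcal M_a(W_a)_{\le|a|-\ell}\times\prod_{i\in a}\mathcal M_{a\setminus i}(W_a)\to\mathcal M_a(W_a)$$
is onto. Apply a Borel section and (3). Modulo $\sum_{i\in a}\mathcal M_{a\setminus i}(V)$, each element of $\mathcal M_a(V)$ then equals an element $g_a$ that is polynomial of degree $\le|a|-\ell$ on each coset of $W_a$, with measurable coefficients.

Lift these coefficients to $\mathbb R$. This writes $g_a$ as a polynomial in the $x_\chi$ with $W_a$-invariant coefficients. Starting from $\pi^*f$ and descending on $|a|$, we obtain $\pi^*f=\sum_ag_a$. Now apply $\tau^*$, using Lemma 9 and the fact that $\tau(z+u)-\tau(z)\in W_a$ for $u\in U_a$. ∎

**Proof of Corollary 4.** We use [A1, Theorems A′ and C], as stated in [A2, §9.2]. They give $\eta,\delta>0$, depending only on $k$, with two properties.

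* A solution within $d_0$-distance $\eta$ of zero is degenerate.
* If $d_{u_1}\cdots d_{u_k}g(z)$, as a function of $(u,z)$, is within $\delta$ of zero, then $g$ is within $\eta/2$ of a solution.

Put $\varepsilon=\min(\eta/2,2^{-k}\delta)$. Suppose that $d_0(f,g\circ q)<\varepsilon$, where $q:Z\to Z'\le\mathbb T^r$ is a surjective homomorphism. The $k$-fold difference of $g$ along the subgroups $q(U_i)$ is within $\delta$ of zero. So $g$ is within $\eta/2$ of a solution $g'$ on $Z'$. Then $f-g'\circ q$ is degenerate. Apply Theorem 1 to $g'$, noting that $\widehat{Z'}$ has $r$ generators. ∎

## 8. Proof of Theorem 2

**(a)** For (D), take $Z=\mathbb T^m$ and list each coordinate circle twice. The function
$$f(x)=\{x_1\}\cdots\{x_m\}\bmod1$$
is a solution, because second differences of the fractional part are integers.

For $n\ge2$, let $D_j$ be the difference by $1/n$ in $x_j$, and put $\xi=n^{m-1}D_1\cdots D_m$. Since $D_j\{x_j\}\in1/n+\mathbb Z$, we have $\xi f=1/n\bmod1$.

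The identity $(1+D_j)^n=1$ gives $nD_j\in D_j^2\,\mathbb Z[D_j]$. Hence $\xi$ is a multiple of $D_i\prod_{j\ne i}D_j^2$ for every $i$, and so it kills all degenerate solutions. Thus $\xi f'=1/n$ for every $f'$ equivalent to $f$. But if $f'$ were a polynomial of degree $<m$ on an open set, then $\xi f'$ would vanish on a smaller open set for large $n$.

For (Z), take $Z=\mathbb T^m\times\mathbb T^m$ with coordinates $(x,y)$. Put
$$c_j=\{x_j\}+\{y_j\}-\{x_j+y_j\}\in\mathbb Z,\qquad R_j=\prod_{i<j}\{x_i\}\prod_{i>j}c_i.$$
Telescoping gives
$$\prod_j\{x_j\}+\sum_j\{y_j\}R_j-\sum_j\{x_j+y_j\}R_j=\prod_jc_j\equiv0\pmod1.$$
This is a zero-sum $(2m+1)$-tuple. Its subgroups are $0\times\mathbb T^m$ and, in each $(x_j,y_j)$-plane, the circles $y_j=0$ and $x_j+y_j=0$.

The first entry of any degenerate tuple is a degenerate solution of the preceding problem (D), as one sees by differencing away the other entries. So the same operator $\xi$ gives the lower bound.

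**(b)** Put $n=k-\ell$ and let $p>k$. For (D), take every $U_i=\mathbb F_p$ and $f(x)=x^n/p$. For (Z), take the tuple
$$(-1)^i\binom{k-1}{i}\frac{(x+iy)^n}{p},\qquad 0\le i\le k-1,$$
with subgroups $\ker(x+iy)$.

In both cases, the first entry of a degenerate solution is a function of $x$ killed by all $n$-fold differences. So the first entry $F$ of any equivalent solution satisfies
$$d_u^nF=n!\,u^n/p\ne0\qquad(u\ne0).$$

Suppose that $F$ is a step polynomial with the stated bounds, restricting to $y=0$ in case (Z). Colour $x\in\{0,\dots,p-1\}$ by its cell and by the numbers $\lfloor4\{\chi_j(x)\}\rfloor$. This uses at most $D4^D$ colours. For large $p$, van der Waerden's theorem gives a monochromatic progression $x,x+u,\dots,x+nu$ with $u\ne0$.

Along this progression, the second differences of each $\{\chi_j\}$ are integers of absolute value less than 1, so they vanish. Thus $F$ restricts to a polynomial of degree $<n$ on the progression. This gives $d_u^nF(x)=0$, a contradiction.

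**(c)** Let $q=3^r$, and choose $\lambda$ with $\mathbb F_q=\mathbb F_3[\lambda]$. On $\mathbb F_q^2$ consider the problem
$$h_1(x)+h_2(y)+h_3(x+y)+h_4(x+\lambda y)=0.$$
Differencing by $(u,0)$ and $(0,v)$ gives
$$d_ud_vh_3(x+y)+d_ud_{\lambda v}h_4(x+\lambda y)=0.$$
The two arguments vary independently. So $\beta(u,v)=d_ud_vh_4$ is independent of the base point, and is a symmetric biadditive form. The identity also gives $\beta(u,\lambda v)=\beta(\lambda u,v)$. The radical of $\beta$ is therefore stable under $\lambda$, so it is either $0$ or $\mathbb F_q$.

If the fourth entry depends on fewer than $r$ characters, it is invariant under a subgroup of index less than $q$. Then $h_4$ has a nonzero period, and so $\beta=0$. We also have $\beta=0$ whenever one entry vanishes, by differencing away the remaining entries. Since $\beta$ depends additively on the solution, it vanishes on the subgroup generated by all these solutions.

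On the other hand, apply $\frac13\operatorname{Tr}_{\mathbb F_q/\mathbb F_3}$ to each term of the identity
$$(\lambda-1)x^2+(\lambda-\lambda^2)y^2-\lambda(x+y)^2+(x+\lambda y)^2=0.$$
This gives a solution with $\beta(u,v)=\frac23\operatorname{Tr}(uv)$, which is not zero. ∎
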